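\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
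\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\be}{\mathbf{e}}

\title{Sharp four-arm estimates\\ for the random walk loop soup in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, the probability that two distinct clusters of the planar random walk loop soup cross an annulus with radii $r<R$, for every intensity $\alpha\in(0,1/2]$. In the subcritical regime, this probability is of order $(r/R)^{\xi(\alpha)}$, where $\xi(\alpha)$ is the four-arm exponent of the associated conformal loop ensemble. At the critical intensity the pure power law is false, and the correct order is $(r/R)^2(\log 2r/\log 2R)^2$. This logarithmic correction is absent both in the continuum and on the metric graph.

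The proofs rest on separation and mixing properties which hold uniformly under perturbations of the small loops. They allow us to follow the four-arm probability as these loops are removed, and at criticality, to derive and solve an approximate differential equation for it.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is concerned with the random walk loop soup (RWLS) on $\Zb^2$, at a subcritical ($\alpha<1/2$) or critical ($\alpha=1/2$) intensity. The places where two large clusters of loops nearly touch are described by a four-arm event. Our goal is to find the exact order of its probability, at all scales down to the lattice spacing.

\subsection{Background: four-arm events in loop soups}

The RWLS was defined by Lawler and Trujillo Ferreras \cite{LTF}, as a lattice version of the Brownian loop soup (BLS) of Lawler and Werner \cite{LW}. Sheffield and Werner \cite{SW} showed that for $\alpha\le1/2$, the outer boundaries of the outermost BLS clusters form a conformal loop ensemble $\CLE_\kappa$. The convergence of the discrete clusters to this ensemble is due to van de Brug, Camia and Lis \cite{BCL} and to Lupu \cite{Lu19}. The parameter $\kappa\in(8/3,4]$ and the four-arm exponent $\xi$ are given by
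\begin{equation}\label{eq:xi}
\alpha=\frac{(3\kappa-8)(6-\kappa)}{4\kappa},\qquad \xi(\alpha)=\frac{(12-\kappa)(\kappa+4)}{8\kappa}.
\end{equation}
Thus $2<\xi(\alpha)<35/12$ for $\alpha<1/2$, and $\xi(1/2)=2$.

Write $B_R=[-R,R]^2\cap\Zb^2$. For $1\le r<R$ and $D\supseteq B_{2R}$, let $\Ac_D(r,R)$ be the event that two outermost clusters of the RWLS in $D$ meet both $\partial B_r$ and $\partial B_R$, and let $\Ac_\loc(r,R):=\Ac_{B_{2R}}(r,R)$. Motivated by percolation of the two-sided level sets of the Gaussian free field, Gao, Nolin and Qian \cite{GNQ1} proved that for every $\eps>0$,
\begin{equation}\label{eq:GNQ}
\Pb(\Ac_D(r,R))\le C(\alpha,\eps)\,(r/R)^{\xi(\alpha)-\eps}.
\end{equation}
In \cite{GNQ3}, they obtained the exact order $(r/R)^{\xi(\alpha)}$ for $\CLE_\kappa$.

The closest work to ours is that of Bi, Gao, Nolin and Qian \cite{BGNQ}, who use the Gaussian free field to treat $\alpha=1/2$. They show that the four-arm probability is of order $(r/R)^2$ on the metric graph, and at most $C(r/R)^2$ for the RWLS. In \cite[Section~4.1]{BGNQ}, they also state separation and two-sided quasi-multiplicativity for all $\alpha\le1/2$, as adaptations of \cite{GNQ1,GNQ3}. These properties show that the exponent in \eqref{eq:GNQ} is the right one, but they leave a factor $(R/r)^{o(1)}$ undetermined. As far as we know, the order of $\Pb(\Ac_\loc(r,R))$ was not known for any value of $\alpha$.

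\subsection{Main result: exact order of the four-arm probability}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1/2]$, and set
\[
f_\alpha(r,R):=\begin{cases}\Big(\dfrac rR\Big)^{\xi(\alpha)}&\text{if }\alpha<1/2,\\[3mm]
\Big(\dfrac rR\Big)^{2}\Big(\dfrac{\log 2r}{\log 2R}\Big)^2&\text{if }\alpha=1/2.\end{cases}
\]
There exist $c,C>0$, depending only on $\alpha$, such that for all integers $1\le r<R$ and all $D\supseteq B_{2R}$,
\[
\Pb(\Ac_D(r,R))\le C f_\alpha(r,R)\qquad\text{and}\qquad \Pb(\Ac_\loc(r,R))\ge c f_\alpha(r,R).
\]
\end{theorem}

In particular, $\Pb(\Ac_\loc(1,R))\asymp(R\log R)^{-2}$ at criticality. So the discrete upper bound of \cite{BGNQ} is not sharp, and the lattice and metric graph probabilities have different orders, although the two models have the same scaling limit. No lower bound can hold uniformly in $D$, since in a very large domain $B_R$ is likely to be surrounded by a loop. We do not treat the two-arm and boundary events of \cite{GNQ1}.

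The proof has four parts.
\begin{itemize}
\item \emph{Separation.} We compare the four-arm event with a well-separated version of it, following the scheme of Kesten \cite{Ke} and using loop surgery in the spirit of \cite{GNQ1,GNQ3}. We need this comparison under arbitrary boundary conditions and for soups whose small loops are modified, so we prove it in full.

\item \emph{Mixing.} The two ends of a four-arm event decouple at a polynomial rate. This plays the role of the coupling property of Garban, Pete and Schramm \cite{GPS}. We prove it by exchanging the inner parts of two independent soups.

\item \emph{Subcritical regime.} As in \cite{Ke}, Russo's formula expresses the effect of the small loops through four-arm probabilities. For $\xi>2$, this gives a polynomial rate of convergence to the BLS. We combine this rate with mixing, in the way that Du, Gao, Li and Zhuang \cite{DGLZ} do for Bernoulli percolation.

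\item \emph{Critical regime.} For $\xi=2$, the small loops are a marginal perturbation, a situation in which physicists expect logarithmic corrections (see \cite{CNS} for the four-state Potts model). We compute the response of the four-arm probability to this perturbation. Its coefficient is positive, because $\xi$ has a square-root singularity at $\alpha=1/2$. Solving the resulting equation shows that $(R^2\,\Pb(\Ac_\loc(1,R)))^{-1/2}$ grows linearly in $\log R$.
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces the perturbed soups and the basic tools, and Section~\ref{sec:BLS} compares these soups with the BLS. Separation and quasi-multiplicativity are proved in Section~\ref{sec:sep}, and mixing in Section~\ref{sec:mix}. We then establish Theorem~\ref{thm:main} for $\alpha<1/2$ in Section~\ref{sec:sub}, and for $\alpha=1/2$ in Section~\ref{sec:crit}.

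\section{Preliminaries}\label{sec:prelim}

After fixing notation in Section~\ref{subsec:not}, we define our family of soups in Section~\ref{subsec:soups}, and a local four-arm event in Section~\ref{subsec:markov}. A few elementary tools are gathered in Section~\ref{subsec:elem}.

\subsection{Notation and conventions}\label{subsec:not}

All distances and diameters refer to the sup norm $|\cdot|$. In $\Zb^2$, we write $B_r(x)=\{y:|y-x|\le r\}$, $\partial B_r(x)=\{y:|y-x|=r\}$ and $A_{r,R}(x)=\{y:r\le|y-x|\le R\}$, omitting $x$ when it is $0$. A set \emph{crosses} an annulus if it meets both boundary circles. Unless stated otherwise, $r,R,s,u,d,\sigma$ and $K$ are powers of $2$, and sums over them run over powers of $2$. Other radii are rounded without comment.

Loops are oriented and unrooted, and the loop measure is $\nu(\gamma)=4^{-|\gamma|}/J(\gamma)$, where $|\gamma|$ is the length of $\gamma$ and $J(\gamma)$ its multiplicity. The RWLS is the Poisson process with intensity $\alpha\nu$. For a configuration $\Lc$, we denote by $\Lc_D$ the loops contained in $D$, and we set $\Lc_R=\Lc_{B_R}$. A path is \emph{open} if each of its edges is used by a loop, and \emph{clusters} are the connected components of the union of the loops. The \emph{filling} of a bounded set is the complement of the unbounded component of its complement. A cluster is \emph{outermost} if it lies in the filling of no other cluster.

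The \emph{anchor} $x_\gamma$ of $\gamma$ is its lexicographically smallest vertex. Let $\Kc_\sigma$ be the set of loops with diameter in $(\sigma/2,\sigma]$, and let $\Kc_*\subseteq\Kc_1$ be the set of loops of length $2$. Then
\begin{equation}\label{eq:mass}
\nu(\{\gamma\in\Kc_\sigma: x_\gamma=0\})\asymp\sigma^{-2}.
\end{equation}
We use freely the standard random walk estimates (Green's function bounds, and the Harnack and Beurling inequalities), for which we refer to \cite{LL}. Constants $c,C>0$ may change from line to line, including when they appear as exponents.

\subsection{Perturbed loop soups}\label{subsec:soups}

Fix $\alpha_*\in(0,1/2]$.

\begin{definition}
A \emph{soup with intensity $\alpha\le\alpha_*$ and cutoff $d\ge1$} is a Poisson process with intensity $w(\gamma)\nu(\gamma)$, where $w$ is translation invariant, $w=\alpha$ on the loops of diameter larger than $d$, and $0\le w\le\alpha$ on the other loops. If $\alpha_*=1/2$, we also allow $w\le\alpha+\eps_0$ on $\Kc_*$.
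\end{definition}

Here $\eps_0>0$ is chosen so that the clusters of every soup are dominated by those of the metric graph loop soup with intensity $1/2$. To see that this is possible, recall from \cite{Lu16} that the latter clusters are obtained from the critical RWLS by opening each unused edge $xy$, conditionally independently, with probability $1-\exp(-c(\hat L_x\hat L_y)^{1/2})$, where $\hat L$ is the occupation field. The trivial loops contribute to $\hat L$ independent Gamma variables of shape $1/2$. Split each of them into four independent Gamma variables of shape $1/8$, one for each adjacent edge. This shows that the added edges dominate an independent Bernoulli percolation with positive parameter, as required.

\medskip\noindent\textbf{Uniformity.} From Section~\ref{sec:sep} on, all estimates are uniform over soups with intensity in $[\alpha_0,\alpha_*]$, at scales at least $r_0d$. The constants $\alpha_0<\alpha_*$ and $r_0$ depend only on $\alpha_*$ (and on $\eps$, in statements that contain one), and we may increase them finitely many times. The words \emph{in the limit} mean that $\alpha\to\alpha_*$, and that the scale under consideration divided by $d$ tends to infinity.

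\subsection{Markov property and a local four-arm event}\label{subsec:markov}

Let $R>d$ and $D\supseteq B_{2R}(x)$. A \emph{strand} at $(x,R)$ is a subpath of a loop that starts at its first visit to $B_R(x)$ after a visit to $\partial B_{2R}(x)$, and stops when it returns to $\partial B_{2R}(x)$. The \emph{inner loops} are those contained in $B_{2R-1}(x)$. Let $\Fc_R(x)$ be generated by $\Lc_D$ with the inner loops deleted and each strand replaced by its two endpoints. These $\sigma$-fields increase as $R$ decreases.

Given $\Fc_R(x)$, the inner loops form an unconditioned soup, and the strands are independent random walks conditioned on their exit points \cite{We}. This remains true for our soups, because $w$ is constant on the loops that contain a strand. By the Harnack and Beurling inequalities, for any connected set $S$ of diameter at least $\theta R$ ($\theta\le1$), a given strand satisfies
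\begin{equation}\label{eq:beurling}
\Pb\big(\text{it comes within $\eta R$ of $S$ inside $B_{3R/4}(x)$, but avoids $S$}\mid\Fc_R(x)\big)\le C(\eta/\theta)^{1/2}.
\end{equation}

The \emph{pieces} of an annulus $A$ are the loops contained in $A$ and the \emph{excursions}, that is, the maximal subpaths in $A$ of the other loops. Pieces are regarded as unoriented. The \emph{components} of $A$ are the connected components of the union of its pieces. A component is \emph{even} or \emph{odd} according to the number of its excursions that have one endpoint on each boundary circle. The number of odd components is always even.

\begin{definition}
Let $\Ec(r,R)$ be the event that $A_{r,R}$ has either at least three crossing components, or exactly two which are both even. We write $\Ec_x(r,R)$ for its translate by $x$.
\end{definition}

Each loop contributes an even number of excursions joining the two circles. Hence $\Ec(r,R)$ holds whenever two distinct clusters cross $A_{r,R}$. Moreover, $\Ec(r,R)\subseteq\Ec(r',R')$ for $r\le r'<R'\le R$. Indeed, if the smaller annulus has only two crossing components, then so does the larger one, and the parities agree.

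For $r_0d\le r<R$, we set
\[
\pi(r,R):=\sup\Pb(\Ec(r,R)\mid\Fc_R),
\]
where the supremum is over all possible endpoints of the strands. If $r<r_0d$, we replace $r$ by $r_0d$ in this definition. If the inner radius is not smaller than the outer one, $\Ec$ is the sure event and $\pi=1$. Since $\Ec(2s,R)$ is $\Fc_s$-measurable,
\begin{equation}\label{eq:submult}
\pi(r,R)\le\pi(r,s)\,\pi(2s,R).
\end{equation}

\subsection{Elementary results}\label{subsec:elem}

We use the FKG and BK inequalities and Mecke's formula (see \cite{LP}; the presences of the different loops are independent, so the classical BK inequality applies). We also use that given the clusters meeting a fixed set, the remaining loops form a soup in the complement of that set and of those clusters.

\subsubsection*{Inserting loops}

\begin{lemma}\label{lem:insert}
Let $S_1,\dots,S_N$ be disjoint sets of loops, each with finite intensity at least $c$, and let $F,F'$ be events. Suppose that for each configuration in $F$, some of the empty sets $S_i$ can be selected so that adding an arbitrary loop from each of them gives a configuration in $F'$. Then $\Pb(F)\le C(N,c)\,\Pb(F')$.
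\end{lemma}

\begin{proof}
Let $F_I\subseteq F$ be the event that the selected indices form the set $I$. After the addition, each $S_i$ with $i\in I$ contains exactly one loop, so Mecke's formula gives $c^{|I|}\Pb(F_I)\le\Pb(F')$.
\end{proof}

For $a>d$ and $z\in a\Zb^2$, an \emph{$a$-ring} at $z$ is a loop in $A_{a,3a/2}(z)$ that surrounds $z$. The sets of rings at different points are disjoint and have intensity at least $c$. Two $a$-rings at different points cannot be nested, so they intersect as soon as their fillings do. To \emph{line} a set with $a$-rings means to add a ring at each point of $a\Zb^2$ within distance $a/2$ of the set, unless one is already there. The rings that line a connected set have a connected union.

\subsubsection*{Crossings in a half-plane}

The following bound is essentially \cite[Theorem~1.2]{BGNQ}. We need it in the whole half-plane $\Hb$.

\begin{lemma}\label{lem:half}
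For every soup, the probability that a cluster of $\Lc_\Hb$ crosses $A_{r,R}$ is at most $Cr/R$.
\end{lemma}

\begin{proof}
We may assume that $R\ge8r$ and consider the critical metric graph soup. Add two independent Poisson processes of boundary excursions with unit intensity, one with endpoints in $[-2r,2r]$ and the other with endpoints in $[-R,-R/2]\cup[R/2,R]$. By \cite[Lemma~2.1 and Section~2]{Lu19}, the two processes are connected, directly or through the soup, with probability $1-e^{-cC^{\rm eq}}$. Here $C^{\rm eq}\le Cr/R$ is the effective conductance between the two boundary sets. Independently of the soup, with probability at least $c$, each process contains a half-circuit in $A_{r,R}$, and then any crossing connects them.
\end{proof}

\section{Comparison with the Brownian loop soup}\label{sec:BLS}

We treat the large loops quantitatively in Section~\ref{subsec:KMT}, and then the full clusters qualitatively in Section~\ref{subsec:conv}.

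\subsection{Coupling of large loops}\label{subsec:KMT}

\begin{lemma}\label{lem:KMT}
There exists $b>0$ with the following property. Let $R^{1-b}\le d\le R$, and fix a bounded number of squares and of thresholds. One can couple the RWLS in $B_{2R}$ and the BLS in $[-2R,2R]^2$ so that, with probability at least $1-CR^{-b}$, there is a bijection between their loops of diameter larger than $d$ which
\begin{itemize}
\item moves each loop by at most $C\log R$,
\item preserves inclusion in the given squares (even if these are shifted by $O(1)$), and the comparison of diameters with the given thresholds,
\item and preserves which pairs of loops intersect.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{LTF} with $\theta=1$, outside an event of probability $C/R$, the loops of either soup that are rooted in $B_{3R}$ and have duration at least $CR$ are matched one-to-one with loops of the other soup, at distance at most $C\log R$. For $b<1/4$, this covers all loops in $B_{3R}$ of diameter at least $d/2$, up to a superpolynomially small probability.

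By scale and translation invariance, the Brownian loops in $B_{3R}$ of diameter at least $d/2$ whose diameter, or one of whose extreme coordinates, lies within $C\log R$ of a given value have mass at most $C(R/d)^2(\log R)/d$. This gives the first two points.

If the third point fails, then one of the soups contains two disjoint loops of diameter larger than $d$ at distance at most $C\log R$. Cover $B_{2R}$ by $C(R/d)^2$ boxes of radius $d/200$, and consider the strands at scale $d/100$ around their centers. For each box, the expected number of pairs of strands is at most $C(R/d)^C$. By \eqref{eq:beurling} and its Brownian analog, the probability of failure is at most $C(R/d)^C((\log R)/d)^{1/2}$. It remains to take $b$ small.
\end{proof}

\subsection{Convergence of clusters}\label{subsec:conv}

We rely on the following known results.

\begin{theorem}\label{thm:known}
Let $\alpha\in(0,1/2]$, and let $\kappa$ be given by \eqref{eq:xi}.
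\begin{enumerate}[(a)]
\item \textup{\cite{SW}} The outer boundaries of the outermost clusters of the BLS in a square form a $\CLE_\kappa$. Distinct clusters have disjoint closures. For each $\theta>0$, the number of clusters of diameter at least $\theta$ is finite, and it vanishes with positive probability.
\item \textup{\cite{BCL,Lu19}} For each $\theta>0$, the outer boundaries of diameter larger than $\theta$ of the outermost clusters of the rescaled RWLS $R^{-1}\Lc_R$ converge in law, for the Hausdorff distance, to the corresponding $\CLE_\kappa$ loops. The same holds for the metric graph soup with $\alpha=1/2$.
\item \textup{\cite[Theorem~1.1]{GNQ3}} For each $\rho\in(0,1)$, the probability that two loops of $\CLE_\kappa$ in the unit disk cross the round annulus with radii $\eps$ and $\rho$ is of order $\eps^{\xi(\alpha)}$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

For nested clusters, (a) is obtained by applying \cite{SW} again inside the holes of each cluster, and finiteness follows from the BK inequality. The form of (b) for boxes is that of \cite[Theorem~3.1]{GNQ1}; see \cite[Theorem~3]{ALS} for the metric graph in a bounded domain. We need a version of (b) for all clusters and all soups.

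\begin{proposition}\label{prop:conv}
Let $\theta>0$.
\begin{enumerate}[(i)]
\item One can couple $\Lc_R$ with a BLS of intensity $\alpha_*$ so that, with probability tending to $1$ in the limit, the loops of diameter at least $\theta R$ are matched as in Lemma~\ref{lem:KMT}, and are partitioned into clusters in the same way in both.
\item In the limit, the number of clusters of $\Lc_R$ with diameter at least $\theta R$ is tight, and so is $R$ divided by the smallest distance between two of them.
\item For every soup and every $R$, all clusters of $\Lc_R$ have diameter at most $\theta R$ with probability at least $c(\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point (iii) follows from Theorem~\ref{thm:known} by domination. For the other two, take a sequence of soups as in the limit, rescale by $R$, and pass to subsequences as needed. By Lemma~\ref{lem:KMT}, the loops converge to a BLS $\wt\Lc$, and each finite chain of Brownian loops is the limit of a discrete chain. Call a \emph{limit set} a Hausdorff limit of connected unions of discrete loops which is not a single point.

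\textbf{Step 1: Outermost clusters.} Fix a dyadic square $S$, and let $\Gamma$ be the CLE built from $\wt\Lc_S$. Dominate the soup in $S$ by the RWLS with intensity $\alpha_*$, or by the metric graph soup if $\alpha_*=1/2$. The outer boundaries of the dominating soup converge, jointly with the loops, to some $\Gamma'$ with the law of $\Gamma$. Since chains converge, each filled loop of $\Gamma$ lies in a filled loop of $\Gamma'$. The areas of the loops of $\Gamma$ and $\Gamma'$ around a rational point are ordered and have the same law, so $\Gamma=\Gamma'$. Hence every limit set made of loops in $S$ lies in a filled loop of $\Gamma$.

\textbf{Step 2: All clusters.} We claim that every limit set $Y$ lies in the closure of one cluster of $\wt\Lc$. Fix $\delta>0$, and call a loop big if its diameter is at least $\delta$. Let $\delta'<\delta$ be less than half of each positive distance between big Brownian loops. In the sets converging to $Y$, a connected family of non-big loops with diameter at least $\delta'$ is a union of connected subfamilies with diameters in $[\delta',3\delta]$. Apply Step~1 to these, in finitely many squares of side at most $10\delta$.

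We find that $Y$ lies within $\delta'$ of a connected union of finitely many big loops and filled CLE loops, the latter having diameter at most $10\delta$. Discard each of these sets that is contained in another filled loop, and replace the remaining filled loops by their boundaries. The union stays connected, and each member lies in the closure of a cluster of $\wt\Lc$. By Theorem~\ref{thm:known}(a), this is the same cluster for all members, and $Y$ is within $11\delta$ of it. As there are finitely many large clusters, the claim follows by letting $\delta\to0$. This proves (i).

\textbf{Step 3: Small loops.} Let $\delta_n\to0$, and let $G_n$ be the event that in the $n$-th soup, the loops of diameter at most $\delta_n$ form a cluster of diameter at least $\theta$. This event is independent of the larger loops, hence asymptotically independent of $\wt\Lc$. By Step~2, it forces $\wt\Lc$ to have a cluster of diameter at least $\theta$, which fails with positive probability. Therefore $\Pb(G_n)\to0$. So with high probability, each cluster of diameter at least $\theta$ contains a macroscopic loop. Distinct such clusters then converge into the closures of distinct Brownian clusters, and (ii) follows.
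\end{proof}

\section{Separation and quasi-multiplicativity}\label{sec:sep}

The aim of this section is to compare $\pi$ with the probability of a well-separated event. In Section~\ref{subsec:statement}, we state the result and deduce it from three lemmas, which are proved in Section~\ref{subsec:proofs}. Other four-arm events are treated in Section~\ref{subsec:other}.

\subsection{Statement and intermediate lemmas}\label{subsec:statement}

Let $R\ge2^{10}r$. We call $A_{4r,R/4}$ the \emph{core}, and we denote by $\Lambda$ the collection of clusters of $\Lc_{2R}$ that meet it. Let $V_\pm:=\{x\in A_{r/2,3R/2}:|x_2|\le\pm x_1/10\}$.

\begin{definition}
Let $Q(r,R)$ be the event that $\Lambda$ contains two distinct clusters $\Cc_\pm\subseteq A_{3r/2,R/2}\cup V_\pm$ which cross $A_{r,R}$, and that all its other clusters lie in $A_{3r/2,R/2}$. We set $q(r,R):=\Pb(Q(r,R))$.
\end{definition}

\begin{proposition}\label{prop:sep}
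We have $\pi(r,R)\asymp q(r,R)$ for $r\ge r_0d$ and $R\ge2^{10}r$. Moreover, $\pi(r,2r)\ge c$, and for all $r\le s\le R$,
\begin{equation}\label{eq:QM}
\pi(r,R)\asymp\pi(r,s)\,\pi(s,R).
\end{equation}
\end{proposition}

The first lemma says that the ends of the annulus are typically well behaved. We call the shell $A_{s,16s}$ \emph{$(\theta,\eta)$-spaced} if the following holds: whenever $x\in A_{2s,8s}$ and $y\in B_{\eta s}(x)$ are both joined to $\partial B_{\theta s}(x)$ by open paths, they are joined to each other by an open path in $B_{\theta s}(x)$. Given $N,\eta_1,\eta_2$, we call the shell \emph{regular} if:
\begin{enumerate}[(R1)]
\item there are at most $N$ strands at $(0,16s)$, and each of $A_{3.5s,4s}$ and $A_{4s,4.5s}$ is crossed by at most $N$ components and at most $N$ excursions;
\item the shell is $(1/(4N),\eta_1)$-spaced and $(\eta_1^2,\eta_2)$-spaced;
\item for each $\rho\in\{3s-\frac{js}{2N},\,5s+\frac{js}{2N}:0\le j\le2N\}$, every subpath of a loop that goes from $\partial B_{4s}$ to $\partial B_\rho$ and back goes at least $\eta_1s$ beyond $\partial B_\rho$.
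\end{enumerate}

\begin{lemma}[Regular shells]\label{lem:reg}
For each $\eps>0$, there exist $N$ and arbitrarily small $\eta_1\gg\eta_2>0$ such that
\[
\Pb\big(\Ec(s,16s)\text{ holds and $A_{s,16s}$ is not regular}\mid\Fc_{16s}\big)\le\eps.
\]
\end{lemma}

\begin{lemma}[Surgery]\label{lem:surgery}
Let $R\ge2^{10}r$, and let $\Gc$ be an event determined by the pieces of $A_{8r,R/8}$. Then
\[
\Pb\big(\Ec(r,R)\cap\Gc,\ A_{r,16r}\text{ and }A_{R/16,R}\text{ are regular}\mid\Fc_R\big)\le C(\eps)\,\Pb(Q(r,R)\cap\Gc).
\]
\end{lemma}

With a view to Section~\ref{sec:mix}, we state the last lemma for two independent copies of the soup, whose joint law is denoted by $\Pb^2$. An event $F$ required of both copies is written $F^2$.

Let $\Nc(u)$ be the event that all loops meeting $\partial B_u$ have diameter less than $u/4$, and that each of $A_{u/2,3u/4}$, $A_{3u/2,2u}$ and $A_{u/2,2u}$ has exactly two crossing components, one in $\{x_1>0\}$ and one in $\{x_1<0\}$. The \emph{exchange} at $u$ swaps the loops contained in $B_{u-1}$ between the two copies. We call $u$ an \emph{exchange scale} if $\Nc(u)$ holds in both copies, both before and after the exchange. This depends only on the pieces of $A_{u/2,2u}$.

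\begin{lemma}[Gluing]\label{lem:glue}
Let $2^{10}r\le s\le2^{-15}R$, and let $\Gc$ be an event determined by the pieces of $A_{8r,s/8}$ in the two copies. Then
\[
\Pb^2\big(Q(r,R)^2\cap\Gc,\ 4s\text{ is an exchange scale}\big)\ge c\,\Pb^2\big(Q(r,s)^2\cap\Gc\big)\,q(32s,R)^2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Clearly $q\le\pi$. If $R/r$ is bounded, then $q(r,R)\ge c$: make all clusters small by Proposition~\ref{prop:conv}(iii), and line the segments $\pm[r,R]\times\{0\}$ with rings. Lemma~\ref{lem:glue} gives $q(r,R)\ge c\,q(r,s)\,q(32s,R)$. Hence $q(2^{15}r,2^{-15}R)\le C_0\,q(r,R)$ for $R\ge2^{40}r$.

Regularity of the outer shell is $\Fc_{R/32}$-measurable, and $\Ec(32r,R)$ is $\Fc_{16r}$-measurable. So Lemmas~\ref{lem:reg} and \ref{lem:surgery} yield
\begin{equation}\label{eq:rec}
\pi(r,R)\le\eps\,\pi(r,R/32)+\eps\,\pi(32r,R)+C(\eps)\,q(r,R)\le2\eps\,\pi(2^{15}r,2^{-15}R)+C(\eps)\,q(r,R).
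\end{equation}
Take $\eps=1/(4C_0)$. The supremum $M_J$ of $\pi/q$ over $R/r\le2^J$ is finite and satisfies $M_J\le M_J/2+C$. Thus $\pi\asymp q$. The other assertions follow from \eqref{eq:submult} and the inequalities for $q$ above.
\end{proof}

\subsection{Proofs of the lemmas}\label{subsec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Each strand at $(0,16s)$ makes a circuit in the shell with probability at least $c$, and such a circuit excludes $\Ec(s,16s)$. So we may assume that the number of these strands is bounded in terms of $\eps$.

Fix $\theta\le1/10$, and cover $A_{2s,8s}$ by a bounded number of boxes $B_{\rho/4}(z)$, with $\rho\in(\theta s/20,\theta s/10]$ a power of $2$. The number of strands at each $(z,\rho)$ is tight. Condition on $\Fc_\rho(z)$. By \eqref{eq:beurling} and Proposition~\ref{prop:conv}(ii), we can choose successively $1\gg\delta_1\gg\delta_2\gg\eta$ so that, with probability as close to $1$ as we wish:
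\begin{enumerate}[(1)]
\item two strands that come within $3\delta_1\rho$ of each other in $B_{3\rho/4}(z)$ intersect;
\item a strand that comes within $2\delta_2\rho$, in $B_{3\rho/4}(z)$, of a cluster of inner loops with diameter at least $\delta_1\rho$ hits it;
\item distinct clusters of inner loops with diameter at least $\delta_2\rho$ are more than $\eta s$ apart.
\end{enumerate}
Let $x\in B_{\rho/4}(z)$ and $y$ be as in the definition of spacing, and consider their clusters for the inner loops (possibly single points). If such a cluster has diameter less than $\rho/2$, it meets a strand. If both diameters are at most $\delta_1\rho$, use (1). If both are at least $\delta_2\rho$, use (3). Otherwise, use (2). In each case $x$ and $y$ are connected in $B_{2\rho}(z)\subseteq B_{\theta s}(x)$. So for each $\theta$, the shell is $(\theta,\eta)$-spaced with high probability when $\eta$ is small.

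Take first $\theta=1/10$. The crossing components in (R1) are then $\eta s$ apart on a middle circle, and each crossing excursion contains one of the strands above. This determines $N$. We then choose $\eta_1$, and finally $\eta_2$, to get (R2). Property (R3) holds with high probability for small $\eta_1$, by \eqref{eq:beurling} applied to the same strands and to the circle at distance $\eta_1s$ beyond the prescribed radius.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surgery}]
Throughout, $s$ stands for $r$ at the inner end of the annulus and for $R/16$ at the outer end. We set $a=\eta_2s/100$.

\textbf{Step 1: Setup.} For $0\le j\le2N$, let $U_j$ be the annulus with inner radius $3s-\frac{js}{2N}$ and outer radius $5s+\frac{js}{2N}$. Call a component of $U_j$ \emph{major} if it crosses $A_{3.5r,4r}$ or $A_{4R/16,\,4.5R/16}$. The number of major components is nonincreasing in $j$ and lies in $[2,2N]$. So for some $j<2N$, no two major components of $U:=U_j$ merge in $U_{j+1}$. It suffices to treat each value of $j$ separately. By (R2), distinct major components of $U$ are $\eta_1s$ apart outside $A_{8r,R/8}$.

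The crossing components of $U$ are cyclically ordered. On $\Ec(r,R)$, either one of them is even, or there are at least four and all are odd. Select one even component, or two consecutive odd ones. Remove them from the solid annulus, and let $G$ be the connected part of what remains that contains the other crossing components. Give the sign $-$ to the major components in $G$, and the sign $+$ to the other major components. By planarity, $G$ meets each boundary circle of $U$ in a single arc. So on each circle, the points of the two signs lie in two disjoint arcs, at distance at least $c\eta_1s$.

We now draw \emph{skeletons} $\Sigma_\pm$ outside the interior of $U$. From each boundary point of sign $\pm$, follow the radial segment to $\partial B_{1.8r}$ or $\partial B_{0.4R}$. Join these segments along that circle, and continue by a curve to $(\pm r,0)$ or $(\pm R,0)$. The curves can be chosen to have length at most $Cs$, to follow the horizontal axis outside $A_{1.6r,0.45R}$, and to keep the two signs apart. Let $Z_\pm$ be the union of $\Sigma_\pm$ and the components of sign $\pm$. Then
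\begin{equation}\label{eq:apart}
|x-y|\ge c\eta_1s\quad\text{for all $x\in Z_+$ and $y\in Z_-$ not both in $A_{8r,R/8}$},
\end{equation}
with $c$ universal.

\textbf{Step 2: Decomposition.} Let $\be$ be the multiset of the excursions of $U$ that meet the core. There are at most $2N$ of them, and each lies in a major component. Let $W(\be)$ be the collection of loops in the clusters of $\Lc_U$ that meet the core or $\be$. The pair $(\be,W(\be))$ determines $\Gc$. Call a pair $(\be,W)$ \emph{admissible} if it arises from a configuration in the event on the left-hand side of the lemma. For each admissible pair, fix one such configuration, together with its signs and skeletons.

The excursions in $\be$ come from the strands at $(0,R)$, and from the inner loops that meet both the core and $U^c$. Let $M$ be the $\nu$-mass of the latter loops. A prescribed multiset of them has probability at most $e^{-\alpha M}\prod4^{-|\gamma|}$. There are boundedly many ways to order and orient the excursions. Two consecutive ones are joined by a \emph{link}, which avoids the core and, by (R3), has diameter at least $\eta_1s$. By the Green's function estimate, the total weight $\sum4^{-|\cdot|}$ of such links between two given points is at most $C(\eta_1)$. The initial part of a strand also has bounded total weight. So does its final part after normalization, by the Harnack inequality. Since $\Lc_U$ is independent of $\be$, the left-hand side of the lemma is at most
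\begin{equation}\label{eq:source}
C\sum_{(\be,W)\text{ admissible}}e^{-\alpha M}\,4^{-|\be|}\,\Pb(W(\be)=W),
\end{equation}
where $|\be|$ is the total length.

\textbf{Step 3: Resampling.} Fix an admissible pair. We build a configuration in $B_{2R}$. By our choice of signs, on each boundary circle of $U$ the excursions of each sign have an even number of endpoints. Pair these endpoints, and join each pair by a link that stays within distance $a$ of $\Sigma_\pm\cap A_{1.8r,0.4R}$, whose first step leaves $U$ and whose last step enters $U$. Such links have total weight at least $c(\eta_2)$. This closes $\be$ into at most $2N$ loops, each of multiplicity at most $2N$, which we orient arbitrarily.

We require these to be the only loops of $\Lc_{2R}$ that meet both the core and $U^c$. The set of such loops has mass at most $M+C$. We also require that $W(\be)=W$. Given all this, the other loops form a Poisson process $X$, which avoids the core and is dominated by the soup. By Proposition~\ref{prop:conv}(iii), applied on each side of the core, all clusters of $X$ have diameter at most $a$ with probability at least $c$.

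The events just described are disjoint for different pairs $(\be,W)$. So their union has probability at least a constant times \eqref{eq:source}. Finally, for each sign, choose a curve in $Z_\pm$ from $(\pm r,0)$ to $(\pm R,0)$, and line its part outside the core with $a$-rings. By Lemma~\ref{lem:insert}, this costs a constant factor.

\textbf{Step 4: Verification.} The pieces of $A_{8r,R/8}$ are unchanged, so $\Gc$ holds. The portions of the two curves that lie in the core are still open. Such a portion either meets the rings at both of its ends, or these rings have intersecting fillings and thus meet each other. So for each sign, there is a cluster $\Cc_\pm$ that contains all rings of that sign and crosses $A_{r,R}$.

It remains to check that $\Cc_+\ne\Cc_-$. The \emph{signed} objects are the links, the rings, and the pieces of $\be$ and $W$ in major components. By \eqref{eq:apart}, objects of opposite signs are disjoint, and they are $c\eta_1s$ apart outside $A_{6r,R/6}$. The \emph{neutral} objects are the clusters of $X$ and the remaining clusters of $W$.

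A cluster of $X$ can meet $W$ only if it contains a loop that leaves $U$. It then lies within $a$ of $U^c$, where all of $W$ is signed. So neutral objects are pairwise disjoint. A neutral cluster of $W$ can meet no signed object except a ring. In that case it comes within $\eta_2s$ of a major component, away from the boundary of $U$, and so it has diameter at most $2\eta_1^2s$ by (R2). Therefore, for small $\eta_1$, no neutral object meets both signs, and $\Cc_+\ne\Cc_-$. The inclusions required by $Q(r,R)$ hold by the choice of the skeletons.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
In each copy, first condition on the collection $\Lambda''$ that defines $Q(32s,R)$, and assume that this event holds. Since $\Lambda''$ avoids $B_{16s-1}$, the soup $\Lc_{2s}$ is still unconditioned. Condition next on the collection $\Lambda'\subseteq B_{3s/2}$ that defines $Q(r,s)$, and assume that $Q(r,s)^2\cap\Gc$ holds.

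Set $a=2^{-10}s$. The unexplored loops in $B_{128s}$ form two independent Poisson processes, and the exchange at $4s$ produces two more. Each of the four is dominated by the soup. By Proposition~\ref{prop:conv}(iii) and the FKG inequality, with probability at least $c$ all their clusters have diameter at most $a$.

In each copy, line with $a$-rings the segments $\pm[s,32s]\times\{0\}$, and the short arcs of $\partial B_s$ and $\partial B_{32s}$ that join their ends to the clusters $\Cc_\pm$ of $\Lambda'$ and $\Lambda''$. This joins the clusters of equal sign, and attaches only small clusters to them. So $Q(r,R)^2\cap\Gc$ holds. Since $4s$ is a multiple of $a$, whether a ring lies in $B_{4s-1}$ depends only on its center. Hence in all four configurations, $A_{2s,8s}$ sees only two full rows of rings and small clusters, and $\Nc(4s)$ holds. We conclude by Lemma~\ref{lem:insert}.
\end{proof}

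\subsection{Other four-arm events}\label{subsec:other}

To differentiate, it is convenient to have an event that depends only on how large loops are connected. An \emph{inner mark} at $(x,r)$ is a loop in $B_r(x)$ of diameter at least $r/100$. An \emph{outer mark} at $(x,R)$ is a loop of diameter at least $R/100$ that is not contained in $B_R(x)$.

\begin{definition}
Let $E(r,R)$ be the event that two distinct clusters of $\Lc_{2R}$ each contain an inner mark at $(0,r)$ and an outer mark at $(0,R)$, and let $p(r,R):=\Pb(E(r,R))$. For a fixed loop $\ell$, let $p(\ell,R)$ be the probability that $\ell$ meets two distinct clusters of $\Lc_{B_{2R}(x_\ell)}$, each containing an outer mark at $(x_\ell,R)$.
\end{definition}

\begin{lemma}\label{lem:equiv}
We have $p(r,R)\asymp\pi(r,R)$ for $r\ge r_0d$ and $R\ge2^{10}r$, and $p(\ell,R)\asymp\pi(\sigma,R)$ for $\ell\in\Kc_\sigma$ with $d\le\sigma\le R/r_0$. For the RWLS, all integers $1\le r<R$ and all $D\supseteq B_{2R}$,
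\[
\Pb(\Ac_D(r,R))\le C\pi(r,R)\qquad\text{and}\qquad\Pb(\Ac_\loc(r,R))\ge c\,\pi(r,R),
\]
where the arguments of $\pi$ are rounded to powers of $2$.
\end{lemma}

\begin{proof}
Each of these events implies the corresponding event $\Ec$, which gives the upper bounds.

For the lower bounds, choose $r_1$ larger than the inner scale, and $R_1$ smaller than $R$, by fixed factors. Condition on $\Lambda$, on the event $Q(r_1,R_1)$. (If the ratio of the two scales is bounded, skip this conditioning.) With probability at least $c$, the unexplored loops on each side of the core form only clusters smaller than a fixed small fraction of the local scale; at bounded scales, this means that there are no such loops.

At each end, take two disjoint tubes which cut across $V_+$ and $V_-$ respectively, outside $A_{3r_1/2,R_1/2}$, and which lead to the targets. The targets are two far apart locations for marks, or two vertices of $\ell$ at distance larger than $\sigma/2$, or the points $(\pm r,0)$ and $(\pm R,0)$. The widths of the tubes and their mutual distance are comparable to the local scale, and at bounded scales the tubes are lattice paths. By Lemma~\ref{lem:insert}, we may add a loop running along each tube and hitting the target, as well as the required marks. The two extended clusters remain distinct. Each is joined to infinity by a horizontal half-line that meets, apart from itself, only small clusters, so both are outermost. Proposition~\ref{prop:sep} concludes the proof.
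\end{proof}

By \eqref{eq:QM}, $\pi(r,R)\asymp\pi(1,R)/\pi(1,r)$. So Theorem~\ref{thm:main} is reduced to the following estimate for the RWLS:
\begin{equation}\label{eq:goal}
\pi(1,R)\asymp f_\alpha(1,R).
\end{equation}

\section{Mixing}\label{sec:mix}

We show in Section~\ref{subsec:exchange} that exchange scales exist with high conditional probability, and deduce a decoupling estimate. Its first consequences are drawn in Section~\ref{subsec:ratio}.

\subsection{Exchanging two soups}\label{subsec:exchange}

Let $\Xc(r,R)$ be the event that $\Ec(r,R)$ holds in both copies and that there is no exchange scale in $[2r,R/2]$. Let $\hat\chi(r,R)$ be the supremum of its conditional probability given $\Fc_R$ in both copies.

\begin{lemma}\label{lem:renewal}
We have $\hat\chi(r,R)\le C(r/R)^c\,\pi(r,R)^2$.
\end{lemma}

\begin{proof}
Set $h:=\hat\chi/\pi^2\le1$ and $\chi(r,R):=\Pb^2(Q(r,R)^2\cap\Xc(8r,R/8))$. Apply Lemma~\ref{lem:glue} with $\Gc=\Xc(8r,s/8)$. On the event in its left-hand side, the smallest exchange scale $u\ge16r$ belongs to $[s/8,4s]$. So each pair of configurations is counted for boundedly many values of $s$. Summing over $s$, using Proposition~\ref{prop:sep} and letting $R\to\infty$, we get
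\[
\sum_{s\ge2^{10}r}\frac{\chi(r,s)}{\pi(r,s)^2}\le C.
\]

Next, argue as in \eqref{eq:rec}, applying Lemma~\ref{lem:surgery} to each copy in turn. For $R\ge2^{20}r$, this gives $\hat\chi(r,R)\le4\eps\,\hat\chi(32r,R/32)+C(\eps)\chi(r,R)$. For small $\eps$, it follows that
\[
h(r,R)\le\tfrac12\,h(32r,R/32)+C\,\chi(r,R)/\pi(r,R)^2 .
\]
Hence $S_J:=\sup_r\sum_{j=1}^Jh(r,2^jr)$ satisfies $S_J\le S_J/2+C$, and it is bounded in $J$.

Finally, $\hat\chi$ satisfies \eqref{eq:submult}, so that $h(r,R)\le C_1h(r,s)\,h(2s,R)$. By the bound on $S_J$, there is a constant $J_0$ such that for each $r$, some $j\le J_0$ has $h(r,2^jr)\le1/(2C_1)$. Iterating gives the result.
\end{proof}

\begin{proposition}\label{prop:mix}
For $i,j\in\{1,2\}$, let $F_{ij}$ be a function of $\Lc_{D_j}$, where $D_j\supseteq B_{2R}$. Assume the following.
\begin{enumerate}[(a)]
\item For each $u\in[2r,R/2]$, there are functions $I_i$ of the loops in $B_{u-1}$ and $O_j$ of the other loops such that $F_{ij}=I_iO_j$ on $\Nc(u)$.
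\item We have $|F_{ij}|\le\ind_{\Gc_i\cap\Ec(r,R)\cap\Hc_j}$, where $\Pb(\Gc_i\mid\Fc_{r/2})\le m_i$ and $\Hc_j$ is $\Fc_R$-measurable.
\end{enumerate}
Then
\[
\big|\Eb F_{11}\,\Eb F_{22}-\Eb F_{21}\,\Eb F_{12}\big|\le C(r/R)^c\,\pi(r,R)^2\,m_1m_2\,\Pb(\Hc_1)\Pb(\Hc_2).
\]
\end{proposition}

\begin{proof}
Take independent soups in $D_1$ and $D_2$, and perform the exchange at the largest exchange scale in $[2r,R/2]$, if there is one. This does not change which scale is the largest, so it is a measure-preserving involution. By (a), it turns $F_{11}F_{22}$ into $F_{21}F_{12}$. The contribution of the pairs with no exchange scale is bounded using (b) and Lemma~\ref{lem:renewal}, by conditioning on $\Fc_{r/2}$ and then on $\Fc_R$.
\end{proof}

To check (a), we use the following observation. On $\Nc(u)$, call the two crossing components of $A_{u/2,3u/4}$ the \emph{inner arms}, and those of $A_{3u/2,2u}$ the \emph{outer arms}. Within $A_{u/2,2u}$, each inner arm is connected to the outer arm on the same side, and to no other arm. Hence all connections between points of $B_{u/2}\cup B_{2u}^c$ are generated by the connections inside $B_{3u/4}$, the connections outside $B_{3u/2-1}$, and these two identifications. The first kind depends only on the loops in $B_{u-1}$, and the second kind only on the other loops.

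For example, $\ind_{E(r,R)}=IO$, where $I$ indicates that inside $B_{3u/4}$, the inner arms are each connected to an inner mark but not to each other, and $O$ is the analogous indicator for the outer arms. For the event defining $p(\ell,R)$, the vertices of $\ell$ replace the inner marks.

\subsection{Consequence: ratios and exponent}\label{subsec:ratio}

Let $r_0d\le r\le s$ and $2^{10}s\le R\le R'$. Apply Proposition~\ref{prop:mix} in $A_{s,R}$, with $\Gc_1=\Ec(r,s/2)$, $\Hc_1=\Ec(2R,R')$, and $\Gc_2,\Hc_2$ the sure event. By \eqref{eq:QM} and Lemma~\ref{lem:equiv},
\begin{equation}\label{eq:ratio}
\frac{p(r,R')}{p(r,R)}=\frac{p(s,R')}{p(s,R)}\,\big(1+O((s/R)^c)\big).
\end{equation}
The same holds with $\ell\in\Kc_\sigma$ in place of $r$, if $d\le\sigma\le s/r_0$.

By Proposition~\ref{prop:conv}(i), $p(r,2^jr)$ converges in the limit to a Brownian probability $\wt p(j)=\wt p_{\alpha_*}(j)$.

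\begin{proposition}\label{prop:exp}
Let $\xi=\xi(\alpha_*)$. There is $A>0$ such that
\begin{equation}\label{eq:cont}
\wt p(j)=A\,2^{-\xi j}\big(1+O(2^{-cj})\big).
\end{equation}
Moreover, for each $\eps>0$ and all $d\le r\le R$,
\begin{equation}\label{eq:exp}
c(\eps)\,(r/R)^{\xi+\eps}\le\pi(r,R)\le C(\eps)\,(r/R)^{\xi-\eps}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ratio}, $\wt p(j+1)/\wt p(j)$ converges exponentially fast to a positive limit. This gives \eqref{eq:cont} with some exponent. For the RWLS, $p(r,2^jr)\asymp\Pb(\Ac_\loc(r,2^jr))$ by Lemma~\ref{lem:equiv}. By Theorem~\ref{thm:known}(b), as $r\to\infty$, the latter is bounded above and below by CLE probabilities for slightly modified annuli. By Theorem~\ref{thm:known}(c) and conformal invariance, the exponent is $\xi$. To get \eqref{eq:exp}, fix $j$ large and iterate \eqref{eq:QM} over annuli with ratio $2^j$.
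\end{proof}

\section{The subcritical regime}\label{sec:sub}

We bound the influence of the small loops in Section~\ref{subsec:piv}, for any $\alpha_*\le1/2$, and we prove \eqref{eq:goal} for $\alpha<1/2$ in Section~\ref{subsec:subproof}.

\subsection{Influence of small loops}\label{subsec:piv}

Write $\Delta_\ell F(\Lc):=F(\Lc\uplus\{\ell\})-F(\Lc)$. For $x\in B_{2R}$, set $\omega_x:=(4R/(1+\dist(x,\partial B_{2R})))^{0.95}$. Note that $\sum_{x\in B_{2u}\cap B_{2R}}\omega_x\le Cu^2$ for all $u$. Given $r$, the \emph{level} of $x$ is the largest power of $2$ that is at most $|x|\vee r$.

\begin{lemma}\label{lem:piv}
Let $\sigma\ge d$, and let $\ell\in\Kc_\sigma$ be a loop in $B_{2R}$ anchored at $x$.
\begin{enumerate}[(i)]
\item Let $r_0\sigma\le\rho\le R$. If an event $F$ is determined by the loops of $\Lc_{2R}$ of diameter at least $\rho$ and by their partition into clusters, then $\Eb|\Delta_\ell\ind_F|\le C\omega_x\,\pi(\sigma,\rho)$.
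\item If $x$ has level $u\ge r_0\sigma$, then $\Eb|\Delta_\ell\ind_{E(r,R)}|\le C\omega_x\,\pi(\sigma,u)\,p(r,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\Delta_\ell\ind_F\ne0$, then two distinct clusters cross $A_{\sigma,\rho/2}(x)$. Let $t=\sigma\vee\dist(x,\partial B_{2R})$. If $t\ge\rho/100$, we use the event $\Ec_x(\sigma,\rho/200)$. Otherwise, $\Ec_x(\sigma,t/2)$ holds, and $A_{2t,\rho/2}(x)$ has two open crossings that use disjoint sets of loops. The latter event is $\Fc_{t/2}(x)$-measurable. It has probability at most $C(t/\rho)^2$, by Lemma~\ref{lem:half} and the BK inequality. Since $\xi<2.95$, \eqref{eq:QM} and \eqref{eq:exp} give $\pi(\sigma,t)(t/\rho)^2\le C\pi(\sigma,\rho)(\rho/t)^{0.95}$.

(ii) Every mark has a vertex at distance at least $u/400$ from $x$. So the local events of (i) occur with $\rho=u/200$. In addition, $E(r,R)$ holds either with or without $\ell$, so $\Ec(r,u/4)$ and $\Ec(8u,R)$ occur. Conditioning successively on the $\sigma$-fields around $x$ and on $\Fc_{u/4}$, the bounds for these events multiply. We conclude by \eqref{eq:QM}.
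\end{proof}

By a \emph{class}, we mean $\Kc=\Kc_\sigma$ with $\sigma\ge d$, or $\Kc=\Kc_*$ with $\sigma=d=1$. Let $\partial$ denote the derivative as $w$ increases at unit rate on $\Kc$. Russo's formula for Poisson processes reads $\partial\Pb(F)=\sum_{\ell\in\Kc}\nu(\ell)\Eb\Delta_\ell\ind_F$, where $\ell$ is restricted to the domain. For $u\ge r_0\sigma$, define
\[
H(u):=u^2\sum_{\ell\in\Kc:\,x_\ell=0}\nu(\ell)\,p(\ell,u),\qquad
T(u):=\sum_{\ell\in\Kc:\,x_\ell\text{ has level }u}\nu(\ell)\,\frac{\Eb\Delta_\ell\ind_{E(r,R)}}{p(r,R)}.
\]
By \eqref{eq:mass} and Lemmas~\ref{lem:equiv} and \ref{lem:piv},
\begin{equation}\label{eq:HT}
H(u)\asymp(u/\sigma)^2\,\pi(\sigma,u)\qquad\text{and}\qquad|T(u)|\le CH(u).
\end{equation}
If $r\ge r_0\sigma$, then
\begin{equation}\label{eq:russo}
\partial\log p(r,R)=\sum_{r\le u\le2R}T(u).
\end{equation}

The soup \emph{truncated at $d$} is the one with $w=0$ on all loops of diameter at most $d$. The \emph{filling path} leads from it to the RWLS, by raising $w$ from $0$ to $\alpha$ on $\Kc_d,\Kc_{d/2},\dots,\Kc_1$, in this order. While $\Kc_\sigma$ is being filled, the soup has cutoff $\sigma$, so the above estimates apply.

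\subsection{Proof of Theorem~\ref{thm:main} for \texorpdfstring{$\alpha<1/2$}{alpha<1/2}}\label{subsec:subproof}

Take $\alpha_*=\alpha$. Since $\xi>2$, \eqref{eq:exp} and \eqref{eq:HT} give $H(u)\le C(\sigma/u)^c$. So along the filling path, $\log p(r,R)$ varies by at most $C(d/r)^c$.

Let $R$ be large, let $d\in[R^{1-b},2R^{1-b})$, and let $R^{1-b/4}\le s\le2^{-10}R$. We compare $p(s,R)$ for the soup truncated at $d$ with $p(2^ns,2^nR)$ for the soup truncated at $2^nd$. By Lemma~\ref{lem:KMT} and Brownian scaling, they differ by at most $CR^{-b}$. By \eqref{eq:exp}, both are at least $cR^{-3b/4}$. Filling both soups and letting $n\to\infty$, we obtain for the RWLS
\[
p(s,R)=\wt p\big(\log_2(R/s)\big)\big(1+O(R^{-c})\big).
\]
Apply this to $R$ and to $2R$, with the same $s\asymp R^{1-b/4}$. By \eqref{eq:ratio} and \eqref{eq:cont},
\[
\frac{p(r_0,2R)}{p(r_0,R)}=2^{-\xi}\big(1+O(R^{-c})\big).
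\]
The errors are summable over powers of $2$. So $R^\xi p(r_0,R)$ has a positive and finite limit, and \eqref{eq:goal} follows.\qed

\section{The critical regime}\label{sec:crit}

We now take $\alpha_*=1/2$. In Section~\ref{subsec:response}, we show that $T(u)$ is close to $gH(u)$ for a constant $g$, and in Section~\ref{subsec:sign}, that $g>0$. We solve the resulting equation in Section~\ref{subsec:flow}, and conclude in Section~\ref{subsec:end}.

\subsection{Response to a perturbation}\label{subsec:response}

Let $\Delta_x^s\ind_{E(r,R)}$ be the change in $\ind_{E(r,R)}$ when all clusters containing an inner mark at $(x,s)$ are declared to form a single cluster. For large $K$, and $s=u/K\ge r_0d$, set
\begin{equation}\label{eq:gK}
g_K(u):=\frac1{u^2}\sum_{u\le|x|<2u}\frac{\Eb\Delta^s_x\ind_{E(s,Ku)}}{p(s,u)\,p(s,Ku)}.
\end{equation}
This quantity involves only connections between loops of diameter at least $s/100$. By Proposition~\ref{prop:conv}(i), applied along sequences for which $x/u$ converges, it converges in the limit to a number $g_K$.

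\begin{proposition}\label{prop:response}
If $r_0d\le r\le u/K$, $R\ge Ku$ and $\sigma\le u/(r_0K)$, then
\[
T(u)=\big(g_K(u)+O(K^{-c})\big)H(u).
\]
Moreover, there is a real number $g$ such that $g_K=g+O(K^{-c})$.
\end{proposition}

\begin{proof}
Let $\ell\in\Kc$ be anchored at a point $x$ of level $u$, and let $s=u/K$. We apply Proposition~\ref{prop:mix} three times.

First, work in $A_{s,2^{-10}u}(x)$. Take $F_{11}=\Delta_\ell\ind_{E(r,R)}$ and $F_{21}=\Delta^s_x\ind_{E(r,R)}$. Let $F_{12}$ and $F_{22}$ be the indicators of the events, centered at $x$, that define $p(\ell,u)$ and $p(s,u)$. The factor $I_1$ (resp.\ $I_2$) indicates that the inner arms are not connected to each other on the inside, but are both connected to $\ell$ (resp.\ to inner marks). The factor $O_1$ is the change in $\ind_{E(r,R)}$ caused by joining the two outer arms. Condition (b) holds with $\Gc_1=\Ec_x(\sigma,s/2)$, $\Hc_1=\Ec(r,u/4)\cap\Ec(8u,R)$, and $\Gc_2,\Hc_2$ the sure event. We obtain
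\[
\frac{\Eb\Delta_\ell\ind_{E(r,R)}}{p(\ell,u)\,p(r,R)}=\frac{\Eb\Delta^s_x\ind_{E(r,R)}}{p(s,u)\,p(r,R)}+O(K^{-c}).
\]

Second, work in $A_{s,u/4}$, with $F_{i1}=\Delta_x^s\ind_{E(r_i,R)}$ and $F_{i2}=\ind_{E(r_i,R)}$, where $r_1=r$ and $r_2=s$. Here $\Gc_1=\Ec(r,s/2)$, $\Gc_2$ is the sure event, $\Hc_2=\Ec(8u,R)$, and $\Hc_1=\Hc_2\cap\Ec_x(s,2^{-10}u)$. This replaces $r$ by $s$ in the last fraction, with an error $O(K^{-c})$. Third, the same argument in $A_{8u,Ku}$, where $x$ is now on the inner side, replaces $R$ by $Ku$.

Summing over $\ell$ gives the first assertion. Applying it with $K$ and with $K'>K$ and passing to the limit, we find $|g_K-g_{K'}|\le CK^{-c}$, which gives the second.
\end{proof}

\subsection{Sign of the response}\label{subsec:sign}

\begin{proposition}\label{prop:sign}
We have $g>0$.
\end{proposition}

\begin{proof}
We differentiate in the intensity of the RWLS. From \eqref{eq:xi},
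\[
\frac12-\alpha=\frac{3(4-\kappa)^2}{4\kappa}\qquad\text{and}\qquad\xi-2=\frac{(4-\kappa)(12+\kappa)}{8\kappa},
\]
so that
\begin{equation}\label{eq:sqrt}
-\xi'(\beta)\,(\xi(\beta)-2)\longrightarrow2/3\qquad\text{as }\beta\nearrow1/2.
\end{equation}
Suppose that $g\le0$, and let $\eps>0$. By Proposition~\ref{prop:response}, we can fix $K$ such that $T(u)\le\eps H(u)$ under its hypotheses, provided that $\alpha$ is close to $1/2$ and $u$ is large. Fix $\beta<1/2$ close to $1/2$. The constants $C$ and $C(K)$ below do not depend on $\beta$.

Write $H_\sigma$ for $H$ when the class is $\Kc_\sigma$. The constants in \eqref{eq:QM} and Lemma~\ref{lem:equiv} are uniform near $1/2$, so $\wt p_\beta(j+j')\ge c\,\wt p_\beta(j)\wt p_\beta(j')$. By Fekete's lemma and \eqref{eq:cont}, $\wt p_\beta(j)\le C2^{-\xi(\beta)j}$. Hence for fixed $j$, as $u\to\infty$ and $\alpha\nearrow\beta$,
\[
\limsup H_{2^{-j}u}(u)\le C2^{-(\xi(\beta)-2)j}.
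\]
By \eqref{eq:exp} with $\alpha_*=\beta$, these terms are dominated by a summable sequence. So for $u$ large, and for $\alpha\in[\beta',\beta]$ with $\beta'<\beta$ close enough to $\beta$,
\begin{equation}\label{eq:sumH}
\sum_{\sigma\le u/(r_0K)}H_\sigma(u)\le\frac{C}{\xi(\beta)-2}.
\end{equation}

Let $r$ be large and $R=2^mr$. Let $S$ be the set of loops in $B_{2R}$ whose diameter exceeds $u/(r_0K)$, where $u$ is the level of their anchor. By \eqref{eq:mass}, $\nu(S)\le C(K)m$. Let $N_S$ be the number of loops of the soup in $S$. By Mecke's formula and Jensen's inequality, the contribution of $S$ to $\frac{d}{d\alpha}\log p(r,R)$ is at most
\[
\alpha^{-1}\,\Eb[N_S\mid E(r,R)]\le\alpha^{-1}\log\big(\Eb[e^{N_S}]/p(r,R)\big)\le C(K)m.
\]
For the other loops, we use $T\le\eps H$ when $Kr\le u\le R/K$, and \eqref{eq:HT} at the $O(\log K)$ remaining levels. With \eqref{eq:sumH}, this gives
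\[
\frac{d}{d\alpha}\log p(r,R)\le C(K)m+\frac{C(\eps m+\log K)}{\xi(\beta)-2}.
\]
Integrate over $[\beta',\beta]$ and let $r\to\infty$. Then divide by $m(\beta-\beta')$, let $m\to\infty$, and let $\beta'\nearrow\beta$. We get
\[
-\xi'(\beta)\log2\le C(K)+\frac{C\eps}{\xi(\beta)-2}.
\]
By \eqref{eq:sqrt}, $\frac23\log2\le C\eps$, which is false for small $\eps$.
\end{proof}

From now on $\alpha=1/2$. Along a path of soups, $t$ is the time parameter, and $H$ refers to the current soup and to the class being modified.

\begin{lemma}\label{lem:small}
\begin{enumerate}[(i)]
\item Along the filling path from the soup truncated at $d$, $\int H(u)\,dt\to0$ as $u/d\to\infty$.
\item For the critical RWLS, $R^2\pi(1,R)\to0$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:response} and \ref{prop:sign}, we can fix $K$ such that $T(v)\ge gH(v)/2$ whenever $Kr\le v\le R/K$ and $r/d$ is large.

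(i) Fix $m$, and let $u/d$ be large. By \eqref{eq:QM}, \eqref{eq:cont} and \eqref{eq:HT}, $H(v)\asymp H(u)$ for $2^{-m}u\le v\le2u$, with constants independent of $m$. So if $m$ was chosen large enough, \eqref{eq:russo} gives
\[
\partial\log p(2^{-m}u,u)\ge(cm-C\log K)H(u)\ge H(u).
\]
At both ends of the path, $p(2^{-m}u,u)$ tends to $\wt p(m)$. This proves (i).

(ii) Consider the path that starts from the RWLS and raises $w$ from $1/2$ to $1/2+\eps_0$ on $\Kc_*$. The proof of (i) shows that $\int H(R)\,dt\to0$ along it. Fix $r$ large. In \eqref{eq:russo}, all terms are nonnegative except near the two ends, so $\partial\log p(r,R)\ge-C(H(r)+H(R))$. Hence $p(r,R)$ stays above a constant times its initial value. So all along the path, $H(R)$ is at least a constant times the value of $R^2\pi(1,R)$ for the RWLS, and the latter tends to $0$.
\end{proof}

\subsection{From the continuum to the lattice}\label{subsec:flow}

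We now pass to logarithmic scales. Let $L$ be a large integer, let $d=2^{\lceil(1-b/2)L\rceil}$, and let $b'=b/100$. We only consider scales $2^l$ with $|l-L|\le b'L$. We join the BLS to the RWLS by a path of soups with two stages.
\begin{itemize}
\item In the first stage, all lengths are multiplied by $2^N$, and we follow the filling path backwards, from the RWLS to the soup truncated at $2^Nd$. We choose $N$ so large that initially, all probabilities under consideration are within $2^{-L}$ of their Brownian values.
\item In the second stage, we use the original lengths, and follow the filling path from the soup truncated at $d$ to the RWLS.
\end{itemize}
By Lemma~\ref{lem:KMT}, in passing from one stage to the other, the probabilities $p$ and the expectations in \eqref{eq:gK} change by at most $C2^{-b(1-b')L}$. By \eqref{eq:exp}, these probabilities $p$ are at least $c2^{-6b'L}$, so their relative change is $O(2^{-cL})$.

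Let $H_l(t)$ denote $H(2^{l+N})$ in the first stage and $H(2^l)$ in the second. Let $\varsigma(t)$ be $-1$ in the first stage and $+1$ in the second. Set
\[
\Omega_l(t):=\int_0^tH_l\qquad\text{and}\qquad\tau_l(t):=\int_0^t\varsigma H_l.
\]
By Lemma~\ref{lem:small}(i), $\Omega_l(t)\to0$ as $L\to\infty$, uniformly in $l$ and $t$. Finally, set $\delta:=1/(2g)$.

\begin{lemma}\label{lem:block}
Let $|l-L|\le b'L/2$, and let $n\le b'L/4$ be larger than a suitable constant. If $n\,\Omega_l(t)\le\delta$, then for all integers $0\le x\le n$,
\begin{align}
\Big(\frac{H_{l+x}(t)}{H_l(t)}\Big)^{-1/2}&=1-\frac g2\,\tau_l(t)\,x+O(n^{-c}),\label{eq:affine}\\
\tau_{l+x}(t)&=\frac{\tau_l(t)}{1-\frac g2\tau_l(t)\,x}+O\big(n^{-c}\,\Omega_l(t)\big).\label{eq:flow}
\end{align}
\end{lemma}

\begin{proof}
Let $K$ be of order $n^{c_1}$, for a small constant $c_1$, and let $r=2^l/K$. Define
\[
\phi_x:=\Big(\frac{4^x\,p(r,2^{l+x})}{p(r,2^l)}\Big)^{-1/2}\qquad\text{and}\qquad\psi_x:=1-\frac g2\tau_l\,x\in\Big[\frac34,\frac54\Big].
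\]
By \eqref{eq:ratio}, $H_{l+x}/H_l=\phi_x^{-2}(1+O(K^{-c}))$. At time $0$, \eqref{eq:cont} gives $\phi_x=1+O(K^{-c})$.

We work up to the first time at which some $\phi_x$ leaves $[1/2,2]$. Until then, $H_i\asymp H_l$ for $l\le i\le l+n$. By Lemma~\ref{lem:piv}(i), \eqref{eq:QM} and \eqref{eq:exp}, each probability or expectation in $g_K(2^i)$ has derivative at most $K^CH_l$ in absolute value, and the denominators are at least $K^{-C}$. Since $\Omega_l\le\delta/n$, it follows that
\[
g_K(2^i)=g+O(K^{-c}+K^C/n).
\]
Apply \eqref{eq:russo} to both probabilities in $\phi_x$. Use Proposition~\ref{prop:response} at the levels between $2^l$ and $2^{l+x}/K$. There are $O(\log K)$ other levels, and each contributes at most $K^CH_l$ by \eqref{eq:HT}. Thus
\[
\frac d{dt}\log\phi_x=-\frac g2\,\varsigma H_l\Big(\sum_{y=0}^{x-1}\phi_y^{-2}+O(nK^{-c}+K^C)\Big),
\]
and the error term is $O(n^{1-c})$ if $c_1$ is small. On the other hand, $\int_0^x\psi_y^{-2}dy=x/\psi_x$, so
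\[
\frac d{dt}\log\psi_x=-\frac g2\,\varsigma H_l\,\frac x{\psi_x}=-\frac g2\,\varsigma H_l\Big(\sum_{y=0}^{x-1}\psi_y^{-2}+O(1)\Big).
\]
Taking into account the change of stage, $Y:=\max_{x\le n}|\log(\phi_x/\psi_x)|$ satisfies
\[
Y(t)\le Cn^{-c}+C\int_0^tnH_l\,(Y+n^{-c}).
\]
Since $n\Omega_l\le\delta$, Gr\"onwall's inequality gives $Y\le Cn^{-c}$. In particular, no $\phi_x$ leaves $[1/2,2]$, and \eqref{eq:affine} follows. Finally, \eqref{eq:flow} is obtained by integrating $\varsigma H_{l+x}=\varsigma H_l(\psi_x^{-2}+O(n^{-c}))$.
\end{proof}

To use this lemma with $n$ of order $L$, we need the following bound.

\begin{lemma}\label{lem:apriori}
At the end of the path, $\Omega_L\le C/L$.
\end{lemma}

\begin{proof}
Set $C_1=100\delta/b'$. Let $\Omega_l^-$ be the value of $\Omega_l$ at the end of the first stage, at which time $\tau_l=-\Omega_l^-$. Take $n=\lfloor\delta/\max(\Omega_l^-,C_1/L)\rfloor$, which is large when $L$ is. By \eqref{eq:flow}, $\Omega^-_{l+x}\le2\Omega_l^-$ for $x\le n$, and $\Omega^-_{l+n}\le0.9\,\Omega_l^-$ if $\Omega_l^-\ge C_1/L$.

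Iterate the step $l\mapsto l+n$, starting from $l=\lceil L-b'L/2\rceil$. The steps made before $\Omega^-$ first drops below $C_1/L$ have total length at most $10\delta L/C_1=b'L/10$. Afterwards, $\Omega^-$ is at most $2C_1/L$ at the end of each step. So $\Omega^-_l\le4C_1/L$ for all $l\in[L,L+b'L/2]$.

Now consider the end of the path, where $\Omega_l=\tau_l+2\Omega_l^-$. Suppose that $\tau_l\ge4C_1/L$ for some $l$ in the last range. Then $\Omega_l\le3\tau_l$, and \eqref{eq:flow} with $n=\lfloor\delta/\Omega_l\rfloor$ gives $\tau_{l+n}\ge1.05\,\tau_l$. If this happened for $l=L$, we could repeat it indefinitely, since the steps would have total length at most $21\delta L/(4C_1)<b'L/2$. This is impossible, as the $\tau_l$ are uniformly small. Hence $\tau_L<4C_1/L$, and $\Omega_L\le12C_1/L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for \texorpdfstring{$\alpha=1/2$}{alpha=1/2}}\label{subsec:end}

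Set $\Phi_l:=H(2^l)^{-1/2}$, for the critical RWLS and the class $\Kc_1$. This sequence does not depend on $L$, and $\Phi_l^{-2}\asymp4^l\pi(1,2^l)$ by \eqref{eq:HT}. So \eqref{eq:goal} amounts to $\Phi_l\asymp l$.

By Lemmas~\ref{lem:block} and \ref{lem:apriori}, there is $\delta'\in(0,1)$ such that for each large $L$, and for some number $\lambda_L$ with $|\lambda_L|\delta'L\le1/4$,
\begin{equation}\label{eq:final}
\Phi_{L+x}=\Phi_L\big(1+\lambda_Lx+O(L^{-c})\big)\qquad\text{for }0\le x\le\delta'L.
\end{equation}
Take $L_0$ large, and set
\[
L_{i+1}:=L_i+\lfloor\delta'L_i/3\rfloor,\qquad D_i:=\frac{\Phi_{L_{i+1}}-\Phi_{L_i}}{L_{i+1}-L_i}.
\]
Since $L_{i+2}-L_i\le\delta'L_i$, \eqref{eq:final} with $L=L_i$ gives
\begin{equation}\label{eq:slopes}
|D_{i+1}-D_i|\le CL_i^{-1-c}\,\Phi_{L_i}.
\end{equation}
The ratio $\Phi_{L_{i+1}}/L_{i+1}$ is a convex combination of $\Phi_{L_i}/L_i$ and $D_i$. So $\max(|D_i|,\Phi_{L_i}/L_i)$ grows by a factor at most $1+CL_i^{-c}$ at each step, and it is bounded. By \eqref{eq:slopes}, $D_i$ converges to some $D\ge0$, and then $\Phi_{L_i}/L_i\to D$.

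Suppose that $D=0$. If $\Phi_{L_i}=O(L_i^\theta)$ with $\theta\le1$, then summing \eqref{eq:slopes} from $i$ to infinity gives $D_i=O(L_i^{\theta-1-c})$. Hence $\Phi_{L_i}=O(1+L_i^{\theta-c/2})$. Starting from $\theta=1$ and repeating this finitely many times, we find that $\Phi_{L_i}$ is bounded. This contradicts Lemma~\ref{lem:small}(ii).

Therefore $D>0$, and by \eqref{eq:final}, $\Phi_l\asymp l$. In other words, $\pi(1,R)\asymp(R\log2R)^{-2}$. This is \eqref{eq:goal}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
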